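\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\title{On the torsion freeness of the\\
Deligne--Beilinson cohomology sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Barbieri-Viale's theorem that, granted Kato's
conjecture for function fields, the sheaves $\cH^q(\Z)$ and
$\cH^{q+1}(\Z(q)_{\cD})$ on a smooth complex variety are torsion free
and $\cH^q(\Z(q)_{\cD})/n\cong\cH^q(\Z/n(q))$. No case of Gersten's
conjecture is used. The passage from the function field to the local
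rings is made by one finite projection onto affine space and the
contractibility of $\C^d$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex variety. Assuming Kato's conjecture for
function fields, Barbieri-Viale \cite[\S 2]{BV} proved that the Zariski
sheaves $\cH^q(\Z)$ and $\cH^{q+1}(\Z(q)_{\cD})$ on $X$ have no torsion,
and that $\cH^q(\Z(q)_{\cD})/n\cong\cH^q(\Z/n(q))$. The hypothesis, also
called the Bloch--Kato conjecture, has since been proved by Rost and
Voevodsky \cite{V}. The underlying idea goes back to Bloch and to
Bloch--Srinivas \cite[p.~1240]{BS}: a class modulo $n$ is generically a
sum of symbols, and symbols lift to integral classes. We keep this idea.
It settles the question at the generic point (for singular cohomology see
\cite[Theorem~7.7]{JL} and \cite{S1}), and the work lies in reaching the
other points of $X$.

The earlier proofs known to us do this through a theorem of Gersten type.
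In \cite{BV}, and in Colliot-Th\'el\`ene--Voisin
\cite[Th\'eor\`eme~3.1]{CV} for $\cH^q(\Z)$, the Gersten resolution for
Milnor $K$-theory (see \cite{K}) is compared with the Bloch--Ogus
resolution \cite{BO}. Kerz and M\"uller-Stach \cite{KM} obtain the
required local generation by symbols from a moving lemma and Gersten
injectivity for higher Chow groups, together with norms in Milnor
$K$-theory. The shortest route we know is to embed
$\cH^{q+1}(\Z(q)_{\cD})$ in its generic stalk. This needs the Bloch--Ogus
effacement theorem for Deligne--Beilinson cohomology (see \cite{G} and
\cite{CHK}), hence a theory with supports and the presentation lemma of
Quillen or Gabber.

We replace these theorems by the following observation (see \S 1). If
$\pi:X\to\A^d$ is a Noether normalization, the sum of a cohomology class
of positive degree over the sheets of $\pi$ is zero, because it is a
class on $\C^d$. So near a point $x$ the class equals minus the sum of
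its values on the \emph{other} sheets. For general $\pi$ these other
sheets lie in any prescribed dense open set $U$. A lifting over $U$
therefore gives a lifting near $x$, and one Bockstein sequence then
yields all three assertions (see \S 2). Apart from the hypothesis, we use
only classical facts, which are listed below.

The device of projecting and keeping the residual part comes from Chow's
moving lemma \cite{C}; Levine \cite{L} used it on affine varieties, and
Schreieder \cite{S2} deduced effacement theorems from Chow's lemma on a
smooth compactification. The closest statement to our
Proposition~\ref{move} is Voevodsky's \cite[Lecture~11]{MVW}: for a
homotopy invariant presheaf with transfers, restriction to a small
neighbourhood of $x$ factors through restriction to $U$. Its proof uses
compactified relative curves and their relative Picard groups. Here the
factorization is read off directly from the fibres of $\pi$.

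\section*{Notations}

Varieties are smooth over $\C$ and need not be connected. Points are
closed points, and open sets are Zariski open. We write $H^q(X,A)$ for
singular cohomology with coefficients in an abelian group $A$, and $\cH^q$
for the Zariski sheaf associated with $U\mapsto H^q(U)$, whatever the
coefficients. We identify $\Z(r)$ with $\Z$ by means of
$(2\pi\sqrt{-1})^r$, and accordingly $\Z/n(r)=\mu_n^{\otimes r}$ with
$\Z/n$. Three standard facts will be used.

\begin{description}
\item[(H)] The Hodge filtration $F$ on $H^*(X,\C)$ is a decreasing
filtration by complex subspaces, with $F^0$ the whole space and
$F^a\cdot F^b\subset F^{a+b}$. Pull-backs are strict, that is,
$h^*(F^r)=F^r\cap\operatorname{im}h^*$. The space $H^1(\C^*,\C)$, spanned
by $dt/t$, lies in $F^1$. See \cite[2.3.5, 3.2.5, 8.2.11]{D}.

\item[(D)] The Deligne--Beilinson groups $H^q(X,\Z(r)_{\cD})$ are the
cohomology of a complex with a natural map
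$R\Gamma(X,\Z(r)_{\cD})\to R\Gamma(X,\Z(r))$, whose cone has cohomology
$H^q(X,\C)/F^r$. In particular the sequence
\[
H^q(X,\Z(r)_{\cD})\to H^q(X,\Z(r))\to H^q(X,\C)/F^r
\]
is exact, the second map being the obvious one. See \cite[2.6--2.10]{EV}.

\item[(A)] \'Etale and singular cohomology with coefficients $\Z/n$ agree,
compatibly with pull-backs and products \cite[XI, 4.4]{SGA}. Hence, for
connected $X$, the Galois cohomology group $H^q(\C(X),\Z/n)$ is the direct
limit of the $H^q(U,\Z/n)$ over the dense open sets $U\subset X$.
\end{description}

\section{Finite projections and transfers}

Let $f:Y\to T$ be a finite morphism between varieties of the same pure
dimension. We recall the transfer, working in the classical topology. As
$f$ is proper with finite fibres, $H^q(Y,A)=H^q(T,f_*A)$. To a local
section $s$ of $f_*A$ attach the function
\[
t\longmapsto\sum_{f(y)=t}e_y\,s(y),
\]
where $e_y$ is the local degree of $f$ at $y$. This function is locally
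constant, since a nearby fibre has $e_y$ points near $y$, counted with
their local degrees. We get a map of sheaves $f_*A\to A$, and so a map
\[
f_*:H^q(Y,A)\to H^q(T,A).
\]
By its definition $f_*$ is natural in $A$, is additive over the components
of $Y$, and commutes with \'etale base change $T'\to T$. For connected $T$
we have $f_*f^*=\deg f$.

\begin{lemma}\label{hodge}
If $p:W\to V$ is finite \'etale, then $p_*:H^q(W,\C)\to H^q(V,\C)$
preserves the Hodge filtration.
\end{lemma}

\begin{proof}
We may assume $V$ connected. Choose a finite \'etale Galois covering
$h:V'\to V$ over which $W$ splits into copies of $V'$, and let
$s_i:V'\to W$ be the corresponding morphisms. Base change gives
$h^*p_*=\sum_i s_i^*$, so $h^*p_*$ preserves $F^r$. Now $h^*$ is injective
because $h_*h^*=\deg h$, and it is strict by (H). Hence $p_*$ preserves
$F^r$.
\end{proof}

For the rest of this section let $X$ be connected and affine of dimension
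$d$, let $U\subset X$ be a dense open set, and let $x\in X$.

\begin{lemma}\label{noether}
There is a finite morphism $\pi:X\to\A^d$ with $\pi(x)=0$ which is \'etale
at every point of $\pi^{-1}(0)$ and satisfies
$\pi^{-1}(0)-\{x\}\subset U$.
\end{lemma}

\begin{proof}
We may assume $d>0$. Embed $X$ as a closed subvariety of $\A^N$ with $x$
at the origin. Let $M$ be the space of linear maps $L:\C^N\to\C^d$, and
take $\pi=L|_X$ with $L\in M$ general. Then $\pi$ is finite by Noether
normalization, and it is \'etale at $x$ because $L$ is injective on
$T_xX$. Consider
\[
I=\{(y,L)\in(X-\{x\})\times M \;:\; L(y)=0\}.
\]
This is a vector bundle of rank $dN-d$ over $X-\{x\}$. So $I$ is smooth of
dimension $dN=\dim M$, and the part of $I$ where $y\notin U$ has smaller
dimension. A general fibre of $I\to M$ therefore misses that part and, by
generic smoothness, is finite and reduced (possibly empty). This fibre is
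the scheme $\pi^{-1}(0)-\{x\}$. Its points thus lie in $U$, and $d\pi$ is
injective, hence bijective, at each of them.
\end{proof}

\begin{prop}\label{move}
There are an open neighbourhood $V$ of $x$, a finite \'etale morphism
$p:W\to V$ (with $W$ possibly empty) and a morphism $g:W\to U$ such that
\begin{equation}\label{sheets}
\alpha|_V=-\,p_*g^*(\alpha|_U)
\end{equation}
for all abelian groups $A$, all $q>0$ and all $\alpha\in H^q(X,A)$.
\end{prop}

\begin{proof}
Take $\pi$ as in Lemma~\ref{noether}. Being finite, it is \'etale over an
open neighbourhood $B$ of $0$. Put $X'=\pi^{-1}(B)$. The first projection
$X'\times_{\A^d}X\to X'$ is finite \'etale, so its diagonal section
$\Delta$ is open and closed:
\[
X'\times_{\A^d}X=\Delta\sqcup W'.
\]
Let $p:W'\to X'$ and $g:W'\to X$ be the two projections. Base change along
the \'etale map $X'\to\A^d$ gives
\[
(\pi^*\pi_*\alpha)|_{X'}=\alpha|_{X'}+p_*g^*\alpha .
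\]
The left side is zero, since $\pi_*\alpha\in H^q(\C^d,A)=0$. Finally,
$g(p^{-1}(x))=\pi^{-1}(0)-\{x\}$ lies in $U$, so the closed subset
$p(g^{-1}(X-U))$ of $X'$ does not contain $x$. Let $V$ be its complement
and let $W=p^{-1}(V)$.
\end{proof}

\section{Torsion in Deligne--Beilinson cohomology}

Kato's conjecture for a function field $K$ over $\C$ says that the Galois
symbol
\[
K^M_q(K)/n\to H^q(K,\mu_n^{\otimes q}),\qquad
\{f_1,\dots,f_q\}\mapsto(f_1)\cup\dots\cup(f_q),
\]
is bijective for all $q\geq0$ and $n\geq1$; here $(f)$ is the Kummer class
of $f\in K^*$. We let $F^{q,q}_{\Z}(X)$ be the group of classes in
$H^q(X,\Z)$ whose image in $H^q(X,\C)$ lies in $F^q$. These groups are
stable under pull-backs and cup products by (H), and under finite \'etale
transfers by Lemma~\ref{hodge}.

\begin{lemma}\label{lift}
Let $X$ be connected and affine, and assume Kato's conjecture for $\C(X)$.
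Given $\alpha\in H^q(X,\Z/n)$, every point $x\in X$ has an open
neighbourhood $V$ such that $\alpha|_V$ is the reduction of a class in
$F^{q,q}_{\Z}(V)$.
\end{lemma}

\begin{proof}
This is clear for $q=0$, so let $q>0$. By the hypothesis and (A), there is
a dense open set $U$ such that $\alpha|_U$ is a sum of products
$(f_1)\cup\dots\cup(f_q)$, where the $f_i$ are units on $U$. The Kummer
class of a unit $f:U\to\C^*$ is the pull-back of a class in
$H^1(\C^*,\Z/n)$, which lifts to $H^1(\C^*,\Z)=F^{1,1}_{\Z}(\C^*)$. Hence
$\alpha|_U$ is the reduction of some $\beta\in F^{q,q}_{\Z}(U)$. Take $V$,
$p$ and $g$ as in Proposition~\ref{move}. Then $-p_*g^*\beta$ lies in
$F^{q,q}_{\Z}(V)$, and it reduces to $\alpha|_V$ by (\ref{sheets}).
\end{proof}

We can now prove the theorem of \cite[\S 2]{BV}, which is the case $r=q$
of the following statement.

\begin{thm}\label{main}
Let $X$ be a smooth complex variety, and assume Kato's conjecture for the
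function fields of its components. For all $0\leq r\leq q$ and $n\geq1$:
\begin{description}
\item[{\it i)}] $\cH^q(\Z)$ is torsion free;
\item[{\it ii)}] $\cH^{q+1}(\Z(r)_{\cD})$ is torsion free;
\item[{\it iii)}] the canonical map
$\cH^q(\Z(r)_{\cD})\otimes\Z/n\to\cH^q(\Z/n(r))$ is an isomorphism.
\end{description}
\end{thm}

\begin{proof}
Multiplication by $n$ is invertible on the cohomology of the cone in (D).
So, for $U\subset X$ open, the map
$R\Gamma(U,\Z(r)_{\cD})\to R\Gamma(U,\Z(r))$ induces a quasi-isomorphism
between the cones of multiplication by $n$. Both cones therefore compute
$H^*(U,\Z/n(r))$, and sheafifying gives the Bockstein exact sequence
\begin{multline*}
\cH^q(\Z(r)_{\cD})\xrightarrow{\;n\;}\cH^q(\Z(r)_{\cD})
\xrightarrow{\;\rho\;}\cH^q(\Z/n(r))\\
\longrightarrow\cH^{q+1}(\Z(r)_{\cD})\xrightarrow{\;n\;}
\cH^{q+1}(\Z(r)_{\cD}),
\end{multline*}
where $\rho$ is the map to $\cH^q(\Z(r))$ followed by reduction.

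Since $F^q\subset F^r$, every class in $F^{q,q}_{\Z}(V)$ comes from
$H^q(V,\Z(r)_{\cD})$, by (D). Lemma~\ref{lift}, applied to the connected
affine open subsets of $X$, thus shows that $\rho$ is an epimorphism. The
exact sequence now gives {\it iii)}, and shows that multiplication by $n$
is injective on $\cH^{q+1}(\Z(r)_{\cD})$. As $n$ is arbitrary, this is
{\it ii)}. For $r=0$ the cone in (D) is acyclic, so {\it ii)} says that
$\cH^{q+1}(\Z)$ is torsion free for all $q\geq0$. Together with
$\cH^0(\Z)=\Z$, this gives {\it i)}.
\end{proof}

\begin{rmk}
For given $q$, assertions {\it ii)} and {\it iii)} and the torsion
freeness of $\cH^{q+1}(\Z)$ use only the surjectivity of the Galois symbol
in degree $q$, and only at the generic points of $X$. By \cite{V} the
theorem holds unconditionally.
\end{rmk}

\begin{rmk}
The bound $r\leq q$ cannot be dropped, since
$\cH^1(\Z(1)_{\cD})\cong\cO_X^*$ contains the roots of unity. Assertion
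{\it i)} is also known for singular varieties
\cite[Th\'eor\`eme~3.1]{CV}. That extension is not part of the theorem of
\cite{BV}, and our argument does not cover it, as $\pi$ has to be \'etale
at $x$.
\end{rmk}

\end{document}
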